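\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\NPpoly}{\mathsf{NP/poly}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\head}[1]{\par\vspace{2ex}\noindent\textbf{#1}}

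\title{Optimal Negation Lower Bounds for Monotone Functions from the Hardness of Refutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every function in $\Ppoly$ has polynomial-size circuits with $\lceil\log(n+1)\rceil$ negations. We show that even for monotone functions only a constant number of these negations can be saved, assuming that the exponent of Merlin--Arthur proofs for the absence of a $k$-clique is unbounded in $k$. Under this hypothesis, some monotone function in $\Ppoly$ cannot be computed, or even weakly approximated, in polynomial size with $\log n-\omega(1)$ negations. This matches an upper bound of Karde\c{s}. The best lower bound in the literature, which is unconditional, is $\log n-2\log\log n-O(1)$.

We also prove, without assumptions, that the monotone functions in $\Ppoly$ have a complete problem under monotone reductions if and only if $\coNP\subseteq\NPpoly$. If this inclusion fails, no efficiently computable monotone gate can simulate all monotone functions that have small circuits with a single negation. Both results come from turning a circuit with few negations into a proof of unsatisfiability.
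\end{abstract}

\maketitle

\section{Introduction}

A basic aim of circuit complexity is to find out which resources efficient computation really uses. Negation is a natural test case, because we can prove exponential lower bounds in its absence and almost nothing in its presence.

This paper asks how many negations are needed to compute a \emph{monotone} function efficiently, and whether some monotone operation could take their place. We first recall what is known about negations in general, and then turn to these two questions.

\head{Negation-limited computation.} Markov~\cite{Mar58} proved that $\lceil\log(n+1)\rceil$ negations suffice for every function of $n$ variables, and Fischer~\cite{Fis75} attained this bound with a polynomial increase in size. Circuits below this budget have been studied in learning~\cite{BCOST15} and in cryptography~\cite{GMOR15}. For example, Chen, Guo, Li, Lin and Sun~\cite{CGLLS22} distinguish them from random functions by finding a slice of the cube on which they are simple. These results use the fact that a circuit with $t$ negations changes its value $O(2^t)$ times along any chain. That fact alone gives no lower bound for a monotone function, where the only role of negations is to save size.

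\head{Negations for monotone functions.} The saving can be superpolynomial~\cite{Raz85} and even exponential~\cite{Tar88}. Amano and Maruoka~\cite{AM05} extended monotone lower bounds to $\Omega(\log\log n)$ negations, and Rossman~\cite{Ros15} reached $(1/2-\eps)\log n$ negations in logarithmic depth. Jukna~\cite{Juk04} reached $\log n-O(\log\log n)$ for functions with many outputs and asked about a single output. Karde\c{s}~\cite{Kar26} recently gave a monotone function in $\mathsf P$ whose polynomial-size circuits need $\log n-(4+\eps)\log\log n$ negations. Sheshadri~\cite{She26} obtained $\log n-2\log\log n-O(1)$; see also~\cite{And26}.

In the other direction, Karde\c{s}~\cite[Theorem 1.3]{Kar26} showed that for every constant $C$, every monotone family in $\Ppoly$ has polynomial-size circuits with $\lceil\log n\rceil-C$ negations. The exponent of the size grows with $C$. This leaves the following question.
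\begin{quote}\it
Does monotonicity ever guarantee a saving of more than a constant number of negations?
\end{quote}

\head{Stronger monotone gates.} One may suspect that negations help only because AND and OR form a poor monotone basis. We could add gates for perfect matching, for the function of Tardos, or for the infeasibility of a selected set of linear equations or inequalities (compare~\cite{KW93,OP19}). For $\mathsf{NP}$ such a repair works: the monotone functions in $\mathsf{NP}$ have a monotone model of computation and complete problems under monotone reductions~\cite{GS92,Ska26}. We ask whether the same holds for $\Ppoly$.

\subsection{Our Results}
We begin with the circuit model and the hypothesis.

\begin{definition}[Circuits with monotone gates]
A circuit has binary AND and OR gates, negation gates and constants. Its size is its number of wires. A \emph{gate family} is a sequence $G=(G_m)$ of monotone functions $G_m:\{0,1\}^m\to\{0,1\}$ with circuits of size $\poly(m)$. A \emph{$G$-circuit} may also use the functions $G_m$ as gates.
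\end{definition}

In a \emph{Merlin--Arthur protocol}, Merlin sends one message and Arthur checks it with a randomized algorithm. For a true statement, some message is accepted with probability at least $2/3$. For a false statement, every message is accepted with probability at most $1/3$. The running time includes the length of the message.

\begin{hypothesis}\label{hyp}
There is no constant $\alpha$ such that, for every fixed $k$, the statement ``this $N$-vertex graph has no $k$-clique'' has a Merlin--Arthur protocol running in time $O_k(N^\alpha)$.
\end{hypothesis}

This is the parameterized analogue of $\coNP\not\subseteq\mathsf{MA}$, and it implies $\mathsf{FPT}\ne\mathsf{W[1]}$. The protocol of Williams~\cite{Wil16} has exponent about $k/2$, but we assume no particular rate of growth. This matters because recent preprints report that the Exponential Time Hypothesis is false; see~\cite{KPSXZ26,Mol26} for the assumptions that remain. As far as we know, those algorithms do not affect Hypothesis~\ref{hyp}.

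\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}. There are monotone functions $f_n:\{0,1\}^n\to\{0,1\}$ and distributions $\mu_n$, computable and samplable by polynomial-size circuits, with the following property. For every integer $c\ge1$ there is a constant $C$ such that, for infinitely many $n$, every circuit $\Phi$ of size at most $n^c$ with at most $\log n-C$ negations satisfies
\[
\Pr_{x\sim\mu_n}[\Phi(x)=f_n(x)]<\frac12+\frac1c .
\]
In particular, $(f_n)$ has no polynomial-size circuits with $\log n-\omega(1)$ negations.
\end{theorem}

Together with the upper bound of~\cite{Kar26}, this settles the question above under Hypothesis~\ref{hyp}: every constant saving is possible, and no saving that tends to infinity is. The bounds of~\cite{Kar26,She26} lose an additive $\Theta(\log\log n)$ term. On the other hand, they are unconditional and their functions are explicit, whereas Theorem~\ref{thm:main} is conditional and its functions are non-uniform.

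Our second result needs no assumption. It says that stronger gates either remove all negations or are of almost no help in the worst case.

\begin{theorem}\label{thm:complete}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\coNP\subseteq\NPpoly$.
\item For some gate family $G$, every monotone family in $\Ppoly$ has polynomial-size $G$-circuits without negations.
\item For some gate family $G$, every monotone family that has polynomial-size circuits with \emph{one} negation has polynomial-size $G$-circuits without negations.
\item For some gate family $G$ and some $0<\gamma<1$, every monotone family in $\Ppoly$ has polynomial-size $G$-circuits with at most $(1-\gamma)\log n$ negations.
\end{enumerate}
\end{theorem}

Statement (i) collapses the polynomial hierarchy~\cite{Yap83}. Barring such a collapse, the separations of~\cite{Raz85,Tar88} therefore persist over every efficiently computable monotone basis, and one negation is enough to produce them.

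\head{Our Techniques.} Monotone circuits have served as certificates of unsatisfiability before, in proof complexity~\cite{HP17,FPPR17} and in the work of Chukhin, Kulikov, Mihajlin and Smirnova~\cite{CKMS24}, who derive monotone lower bounds from the nondeterministic Strong Exponential Time Hypothesis. We use the same principle, but we face two further requirements. The function must have small general circuits, and the certificate must remain sound when it has almost $\log n$ negations.

From a constraint satisfaction instance we build $\Omega(n)$ samplable distributions on $\{0,1\}^n$ and label them alternately $1$ and $0$. If the instance is satisfiable, a solution couples the distributions into a chain, and a circuit with few negations cannot follow the labels. If it is unsatisfiable, the labels extend to a monotone function. A circuit with few negations that predicts the labels is thus a refutation.

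To make the monotone function efficient, we use an erasure code. A point lying between two consecutive distributions is close enough to one of them to be decoded from that side. To make the chain long, we reuse variables, in the spirit of write-once memories~\cite{RS82}. We spread the increments evenly over a table of counters, and we combine $O(\log n)$ such tables as the digits of a clock.

\head{Paper Organization.} Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:structure} constructs the distributions. Sections~\ref{sec:main} and~\ref{sec:complete} prove Theorems~\ref{thm:main} and~\ref{thm:complete}, and Section~\ref{sec:discussion} lists open problems.

\section{Preliminaries}\label{sec:prelim}
Logarithms are binary and vectors are compared coordinatewise. A \emph{chain} is a sequence $x^0\le x^1\le\cdots$, with repetitions allowed. Distances between distributions are in total variation.

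\subsection{Negations and Chains}
We use Markov's argument in the following form.

\begin{lemma}[Markov~\cite{Mar58}]\label{lem:markov}
Let $\Phi$ be a circuit with arbitrary monotone gates and at most $t$ negations. Along any chain there are fewer than $2^t$ indices $j$ with $\Phi(x^j)=1$ and $\Phi(x^{j+1})=0$.
\end{lemma}
\begin{proof}
Let $\nu(x)$ list the values entering the negation gates, in topological order, and let $x\le y$. If $\nu(x)$ and $\nu(y)$ agree before position $i$, then $\nu_i(x)\le\nu_i(y)$. If they agree everywhere, then $\Phi(x)\le\Phi(y)$. So $\nu$ is lexicographically non-decreasing along a chain, and it increases whenever $\Phi$ drops. It takes at most $2^t$ values.
\end{proof}

\subsection{List Recovery}
Let $\Sigma=\F_2^b$ and $D=2^b$.

\begin{definition}
An \emph{instance} $I$ with $w$ cells consists of a linear map $E:\F_2^d\to\Sigma^w$, where $d\le wb$, and lists $A_1,\dots,A_w\subseteq\Sigma$. It is \emph{satisfiable} if some $z$ has $E(z)_i\in A_i$ for all $i$. It is \emph{half-decodable} if $z\mapsto(E(z)_i)_{i\in J}$ is injective for every $J\subseteq[w]$ with $|J|\ge w/2$.
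\end{definition}

A \emph{padding} of an instance with $w_0$ cells appends $7w_0$ cells. Each new cell has an arbitrary linear map $\F_2^d\to\Sigma$ and the list $\Sigma$. Every padding preserves satisfiability and unsatisfiability.

\begin{lemma}\label{lem:pad}
If $b\ge4$, then every instance has a half-decodable padding.
\end{lemma}
\begin{proof}
Choose the new maps independently and uniformly. The probability that some nonzero $z$ is mapped to zero in some $3w_0$ new cells is at most $2^{w_0b}\cdot2^{7w_0}\cdot2^{-3w_0b}<1$. Any $4w_0$ cells include $3w_0$ new ones.
\end{proof}

Let $H$ be a graph on $N\ge4$ vertices and let $k\ge2$. The \emph{clique instance} of $(H,k)$ has $b=2\lceil\log N\rceil$. Name the vertices by distinct elements of $\F_2^{b/2}$, and write $z=(z_1,\dots,z_k)$ with $z_p\in\F_2^{b/2}$. There is a cell for each pair $p<q$. It holds $(z_p,z_q)$, and its list consists of the ordered pairs of adjacent vertices. This instance is satisfiable exactly when $H$ has a $k$-clique. Its paddings have $w=4k(k-1)$ cells, and $D\le4N^2$.

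\section{Hiding a Long Chain}\label{sec:structure}

This section contains the construction behind Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:main}
There are absolute integer constants $c_0,c_1$ for which the following holds. Let $I$ be an instance with $w$ cells, and let $L$ and $1/\eps$ be positive integers with
\begin{equation}\label{eq:L}
2^L\ge 2wD^2L^2/\eps .
\end{equation}
Put $n=c_0w2^L$. There is a distribution on pairs $(x,y)\in\{0,1\}^n\times\{0,1\}$, samplable from $I,L,\eps$ in time $\poly(n)$ and by a circuit of size at most $n^{c_1}$, with these properties.
\begin{enumerate}[label=(\alph*)]
\item If $I$ is half-decodable and unsatisfiable, then some monotone $f$ with a circuit of size at most $n^{c_1}$ satisfies $f(x)=y$ with probability $1$.
\item If $I$ is satisfiable, then every circuit $\Phi$ with arbitrary monotone gates and at most $t$ negations satisfies $\Pr[\Phi(x)=y]\le\frac12+2^{t-L}+\eps$.
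\end{enumerate}
\end{lemma}

The lemma rests on a weaker object, which we call a \emph{block}. A block passes through many stages, but each stage is separated only from the earlier stages and from the next one.

\begin{proposition}\label{prop:block}
Let $I$ be an instance with $w$ cells, let $R\ge1$, and let $M$ be a power of two. There are distributions $\lambda_0,\dots,\lambda_{R-1}$ on strings of length $O(w(R+DM))$, samplable in time $\poly(w,R,D,M)$, with these properties.
\begin{enumerate}[label=(\alph*)]
\item If $I$ is half-decodable and unsatisfiable, then for each $r<R$ there is a monotone function $g_r$ with a circuit of size $\poly(w,R,D,M)$ that equals $1$ on the support of $\lambda_r$, and equals $0$ on the support of $\lambda_{r'}$ whenever $r'<r$ or $r'=r+1$.
\item If $I$ is satisfiable, then there is a random chain $Y_0\le\dots\le Y_{R-1}$ in which the distribution of each $Y_r$ is within distance $wD/M$ of $\lambda_r$.
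\end{enumerate}
\end{proposition}

We deduce the lemma before constructing the block.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $M$ be the least power of two with $M\ge wDL/\eps$. Then $DML\le2^L$ by~\eqref{eq:L}. For $\ell=0,\dots,L-1$, take a block with $2^{L-\ell}$ stages on its own variables $x^{(\ell)}$. The total number of variables is $O(w(2^L+DML))=O(w2^L)$. We add variables that are always zero to reach $n$.

For a \emph{time} $j\in\{0,\dots,2^L-1\}$, let $\pi_j$ be the distribution in which the blocks are independent and block $\ell$ is drawn from its stage $\floor{j/2^\ell}$. To sample $(x,y)$, choose $j$ uniformly, draw $x\sim\pi_j$, and set $y=1$ if and only if $j$ is even.

For (a), let $g^{(\ell)}_r$ be the functions of block $\ell$, and define
\[
F_j(x)=\bigwedge_{\ell=0}^{L-1}g^{(\ell)}_{\floor{j/2^\ell}}\big(x^{(\ell)}\big),
\qquad
f=\bigvee_{j\text{ even}}F_j .
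\]
The function $f$ is monotone, and its circuit size is bounded by a fixed polynomial in $n$. Let $x$ lie in the support of $\pi_{j'}$. Then $F_{j'}(x)=1$. If $j'<j$, block $0$ gives $F_j(x)=0$. If $j'>j$, let $\ell$ be the most significant binary position in which $j$ and $j'$ differ. Then $\floor{j'/2^\ell}=\floor{j/2^\ell}+1$, so block $\ell$ gives $F_j(x)=0$. Hence $f(x)=1$ exactly when $j'$ is even.

For (b), draw the chains of the $L$ blocks independently, and let $X_j$ consist of element $\floor{j/2^\ell}$ of the $\ell$-th chain, for every $\ell$. Then $X_0\le X_1\le\cdots$, and $X_j$ is within distance $LwD/M\le\eps$ of $\pi_j$. Group the times into the pairs $(0,1),(2,3),\dots$. If $\Phi$ is correct at both times of a pair, it drops from $1$ to $0$ there. By Lemma~\ref{lem:markov}, this happens for fewer than $2^t$ pairs. So on every outcome of the chain, $\Phi$ is correct at no more than $2^{L-1}+2^t$ times. Replacing $X_j$ by a sample from $\pi_j$ changes the success probability by at most $\eps$.
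\end{proof}

It remains to construct the block.

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Fix a sequence $(\tau_r)_{r\in\Z}$ of period $D$ that lists every element of $\Sigma$ once per period. For $r\ge0$ put $\theta_r=\tau_0+\dots+\tau_{r-1}$. A \emph{table} is an array $u\in\Z^{[w]\times\Sigma}$. For each row $i$ define
\[
\tot_i(u)=\sum_{a}u_{i,a}\in\Z,\qquad
\sym_i(u)=\sum_a u_{i,a}\,a\in\Sigma,\qquad
\forb^r_i(u)=\sum_{a\notin A_i+\tau_r}u_{i,a}\bmod 2 ,
\]
and write $\forb^r(u)$ for the vector of the $w$ parities. A \emph{header} is a pair $h=(T,\sigma)\in\Z^w\times\Sigma^w$. The table $u$ is \emph{$(r,h)$-valid} if $\tot_i(u)=T_i+r$ for all $i$ and
\begin{equation}\label{eq:codeword}
\big(\sym_i(u)+\theta_r+\sigma_i\big)_{i\in[w]}\in\operatorname{im}E .
\end{equation}

\begin{claim}\label{cl:step}
Suppose that $v\le v'$, that $v$ is $(r,h)$-valid, that $v'$ is $(r+1,h)$-valid, and that $\forb^r(v)=\forb^r(v')$. Then $I$ is satisfiable.
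\end{claim}
\begin{proof}
By the row totals, $v'$ arises from $v$ by incrementing one entry $(i,a_i)$ in each row. The parities are unchanged, so $a_i+\tau_r\in A_i$. The two vectors~\eqref{eq:codeword} add up to $(a_i+\tau_r)_i$, which therefore lies in the image of $E$.
\end{proof}

\head{States.} A block is a list of bounded non-negative integers. We write each one in unary, as $1\cdots10\cdots0$. Conversely, we read an arbitrary string in its field as its Hamming weight. Both maps preserve order, so we may work with the integers.

A bit $\beta$ \emph{with stamp $s$} is stored as the pair $(s+\beta,\,s+1-\beta)$. If $s<s'$, every bit with stamp $s$ lies below every bit with stamp $s'$. Thus a stored bit can be overwritten along a chain by raising its stamp.

A block holds a table, a header, and two registers of $w$ bits each, numbered $0$ and $1$. Given a stage $r$, a table $u$ and a vector $z\in\F_2^d$, the state $\mathrm{St}_r(u,z)$ consists of
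\begin{itemize}
\item the table $u$;
\item the header with $T_i=\tot_i(u)-r$ and $\sigma_i=\sym_i(u)+\theta_r+E(z)_i$, written in binary with stamp $0$ on every bit;
\item the bits $\forb^r(u)$ with stamp $r+1$, in register $r\bmod2$;
\item the bits $\forb^{r-1}(u)$ with stamp $r$, in the other register.
\end{itemize}
The table of this state is $(r,h)$-valid for its header $h$. Let $\lambda_r$ be the distribution of $\mathrm{St}_r(u,z)$ when $z$ is uniform and the entries of $u$ are uniform in $\floor{r/D}+\{0,\dots,M-1\}$, all independently.

In these states, and in the chain constructed below, table entries are at most $R/D+M$, register entries are at most $R+1$, and $-D<T_i<DM$. Hence $O(w(R+DM))$ Boolean variables suffice.

\head{The unsatisfiable case.} Fix $r$, a header $h$ and a vector $\rho\in\{0,1\}^w$. Let $B$ be the set of $(r,h)$-valid tables with $\forb^r=\rho$, and let $B'$ be the set of $(r+1,h)$-valid tables with $\forb^r=\rho$. Here tables may have arbitrary integer entries. For a table $u$, put $e_i=\tot_i(u)-T_i-r$ and $J(u)=\{i:e_i=1\}$. Define $\psi_{h,\rho}(u)$ by the first rule that applies.
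\begin{enumerate}
\item If some $e_i<0$, the value is $0$.
\item If some $e_i>1$, the value is $1$.
\item If $|J(u)|\le w/2$, the value is $1$ exactly when $u\ge v$ for some $v\in B$.
\item If $|J(u)|>w/2$, the value is $0$ exactly when $u\le v'$ for some $v'\in B'$.
\end{enumerate}

This function is monotone. Suppose that $u\le u'$ have values $1$ and $0$, respectively. Then $u$ has no negative $e_i$ and $u'$ has no $e_i$ above $1$. So both tables fall under rules (3) and (4), and $J(u)\subseteq J(u')$. They cannot fall under the same rule, since each of these rules is monotone. Hence $u$ falls under (3) and $u'$ under (4). This gives $v\le u\le u'\le v'$ with $v\in B$ and $v'\in B'$, contrary to Claim~\ref{cl:step}.

It is also computable in polynomial time from $h,\rho,u$. In rule (3), the table $v$ must equal $u$ outside the rows in $J(u)$, and it must arise by decrementing one entry $(i,a_i)$ in each row $i\in J(u)$. So we know at least $w/2$ coordinates of its vector~\eqref{eq:codeword}. By half-decodability, Gaussian elimination either shows that they have no completion in $\operatorname{im}E$ or finds the only one. The completion determines $\sym_i(v)$, and hence $a_i=\sym_i(u)+\sym_i(v)$. We test whether this one candidate lies in $B$. Rule (4) is symmetric: $v'$ equals $u$ on the more than $w/2$ rows in $J(u)$, and these determine the increments in the remaining rows.

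We now define $g_r$. Relative to a stamp $s$, call a pair $(p,p')$ \emph{low} if $p,p'\le s$ and \emph{high} if $p,p'>s$. Any other pair \emph{reads} $1$ if $p>s$, and reads $0$ otherwise. The function $g_r$ examines the header relative to stamp $0$, and register $r\bmod 2$ relative to stamp $r+1$. If one of these pairs is low, it outputs $0$. Otherwise, if one is high, it outputs $1$. Otherwise the pairs read a header $h$ and a vector $\rho$, and it outputs $\psi_{h,\rho}(u)$. When a pair that reads a bit is increased, it either reads the same bit or becomes high. Therefore $g_r$ is monotone.

In stages $r$ and $r+1$, register $r\bmod2$ holds $\forb^r(u)$ with stamp $r+1$. In stage $r$ we thus have $u\in B$, and rule (3) gives $1$. In stage $r+1$ we have $u\in B'$, and rule (4) gives $0$. In a stage $r'<r$, all register entries are at most $r+1$, so the examined register is low and $g_r$ outputs $0$. This proves (a).

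\head{The satisfiable case.} Let $z^*$ be a solution and put $a^*=E(z^*)$. Draw $u^0$ and $z^0$ as in $\lambda_0$. Obtain $u^{r+1}$ from $u^r$ by incrementing the entry $(i,a_i^*+\tau_r)$ in every row $i$. Put $z^r=z^0+rz^*$ and $Y_r=\mathrm{St}_r(u^r,z^r)$.

We check that $Y_r\le Y_{r+1}$. The table increases. The numbers $T_i$ do not change. Neither does $\sigma_i$, because its three summands change by $a_i^*+\tau_r$, $\tau_r$ and $a_i^*$. Since $a_i^*\in A_i$, we have $\forb^r(u^{r+1})=\forb^r(u^r)$, so register $r\bmod2$ keeps both its bits and its stamp. The stamp of the other register rises from $r$ to $r+2$.

Every table entry is incremented exactly once in any $D$ consecutive steps. Hence
\[
u^r_{i,a}=u^0_{i,a}+\floor{r/D}+\delta^r_{i,a},
\]
where $\delta^r_{i,a}\in\{0,1\}$ is not random. Shifting a uniform distribution on $M$ consecutive integers by one moves it by distance $1/M$, and there are $wD$ entries. Finally, $z^r$ is uniform and independent of $u^r$. So $Y_r$ is within distance $wD/M$ of $\lambda_r$, which proves (b).
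\end{proof}

\section{The Optimal Number of Negations}\label{sec:main}

We now prove Theorem~\ref{thm:main}, by turning circuits with few negations into a protocol.

Let $\cF_n$ be the set of pairs $(f,\mu)$ in which $f$ is a monotone function of $n$ variables computed by a circuit of size at most $n^{c_1}$, and $\mu$ is sampled by a circuit of size at most $n^{c_1}$. Call $n$ \emph{$(S,t,\eps)$-easy} if for every $(f,\mu)\in\cF_n$, some circuit of size at most $S$ with at most $t$ negations agrees with $f$ with probability at least $\frac12+4\eps$ under $\mu$.

\begin{proposition}\label{prop:protocol}
Let $N\ge4$ and $2\le k\le N$. Put $D=4^{\lceil\log N\rceil}$ and $w=4k(k-1)$. Let $L$ and $1/\eps$ be positive integers satisfying~\eqref{eq:L}, and suppose that $n=c_0w2^L$ is $(S,L-\log(1/\eps),\eps)$-easy. Then Algorithm~\ref{alg} is a Merlin--Arthur protocol for the absence of a $k$-clique in an $N$-vertex graph, and it runs in time $\poly(n,S)$. The same holds for $G$-circuits if Arthur receives circuits for $G_1,\dots,G_S$ as advice.
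\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c$ and put $\eps=1/(4c)$. We claim that for some $C$, infinitely many $n$ fail to be $(n^c,\log n-C,\eps)$-easy.

Suppose not, and fix $k\ge2$. Take $C=\log(c_0w/\eps)$, which does not depend on $N$, and take $L=3\log D$. Condition~\eqref{eq:L} holds for large $N$. We have
\[
n=c_0wD^3=O_k(N^6),\qquad \log n-C=L-\log(1/\eps).
\]
So Proposition~\ref{prop:protocol} applies with $S=n^c$ for all large $N$, and Arthur handles the remaining graphs by brute force. The running time is $O_k(N^{O(c)})$, with an exponent that does not depend on $k$. This contradicts Hypothesis~\ref{hyp} and proves the claim. Write $C(c)$ for the constant obtained.

List the positive integers in a sequence $c(1),c(2),\dots$ in which each occurs infinitely often. Choose $n_1<n_2<\cdots$ such that $n_i$ is not easy for the parameters belonging to $c(i)$. Let $(f_{n_i},\mu_{n_i})\in\cF_{n_i}$ witness this. At all other lengths, let $f_n(x)=x_1$ and let $\mu_n$ be uniform. These functions and distributions have the stated property, with $C=C(c)$.
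\end{proof}

The same proof applies to $G$-circuits for any gate family $G$, provided that Hypothesis~\ref{hyp} also holds for verifiers with advice, where the advice counts towards the running time. The functions $f_n$ may then depend on $G$.

\begin{algorithm}[t]
\caption{A protocol showing that $H$ has no $k$-clique}\label{alg}
Merlin sends a padding $I$ of the clique instance of $(H,k)$, and a circuit $\Phi$ on $n$ variables\;
Arthur rejects if $\Phi$ has size more than $S$ or more than $L-\log(1/\eps)$ negations\;
Arthur draws $1/\eps^2$ independent pairs $(x,y)$ from the distribution of Lemma~\ref{lem:main} for $I$\;
Arthur accepts if $\Phi(x)=y$ for at least a $\frac12+3\eps$ fraction of the pairs\;
\end{algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:protocol}]
By Hoeffding's inequality, the fraction observed in Line~4 differs from $\Pr[\Phi(x)=y]$ by less than $\eps$, except with probability at most $2e^{-2}<1/3$.

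\head{Soundness.} Suppose that $H$ has a $k$-clique. Then $I$ is satisfiable, whichever padding Merlin sends. By Lemma~\ref{lem:main}(b), a circuit that passes Line~2 has $\Pr[\Phi(x)=y]\le\frac12+2\eps$. So Arthur accepts with probability less than $1/3$. This part does not use half-decodability, so Arthur need not check it.

\head{Completeness.} Suppose that $H$ has no $k$-clique. Merlin sends a half-decodable padding, which exists by Lemma~\ref{lem:pad}. By Lemma~\ref{lem:main}(a), we have $y=f(x)$ and $x\sim\mu$ for some $(f,\mu)\in\cF_n$. Since $n$ is easy, Merlin can send a circuit that passes Line~2 and has $\Pr[\Phi(x)=y]\ge\frac12+4\eps$. So Arthur accepts with probability more than $2/3$.

\head{Complexity.} The padding has $\poly(n)$ bits, and $1/\eps\le n$ by~\eqref{eq:L}. Each sample and each evaluation of $\Phi$ takes time $\poly(n,S)$. For $G$-circuits, the degree of this polynomial depends only on $G$.
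\end{proof}

\section{Complete Problems for Monotone Functions}\label{sec:complete}

We now prove Theorem~\ref{thm:complete}. The main additional ingredient is a construction in which the monotone function itself needs only one negation.

\begin{proposition}\label{prop:one}
Given a graph $H$ on $m\ge2$ vertices, one can construct in polynomial time a circuit $f_H$ with one negation on $9\binom m2$ variables, and samplers for two random inputs $X^+$ and $X^-$, with these properties.
\begin{enumerate}[label=(\alph*)]
\item If $H$ is not $3$-colorable, then $f_H$ computes a monotone function, and $f_H(X^+)=1$ and $f_H(X^-)=0$ always hold.
\item If $H$ is $3$-colorable, then $X^+$ and $X^-$ can be coupled so that $X^+\le X^-$.
\end{enumerate}
The samplers use independent uniform elements of $\F_3$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Clearly (ii) implies (iii) and (iv). We will use the standard fact that a polynomial-time Merlin--Arthur protocol with polynomial advice places its language in $\NPpoly$: one amplifies the protocol and fixes Arthur's coins.

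\emph{(i) implies (ii).} Deciding whether a circuit computes a monotone function is in $\coNP$. So for each $s$ there is a circuit $V_s$ of size $\poly(s)$ such that a circuit $\Phi$ with $s$ inputs and size at most $s$ computes a monotone function if and only if $V_s(\Phi,\pi)=1$ for some $\pi$. Define a gate whose input consists of $x\in\{0,1\}^s$ and one pair of variables for each bit of $(\Phi,\pi)$. If some pair is $00$, the gate outputs $0$. Otherwise, if some pair is $11$, it outputs $1$. Otherwise it reads $(\Phi,\pi)$ from the first members of the pairs and outputs $V_s(\Phi,\pi)\wedge\Phi(x)$. This gate is monotone and has a circuit of size $\poly(s)$. Every monotone function with at most $s$ inputs and a circuit of size at most $s$ is obtained from it by fixing variables. After adding dummy inputs to make their arities distinct, and using the constant $0$ at the other arities, these gates form the required family.

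\emph{(iv) implies (i).} For each $n$, consider the monotone functions with circuits of size at most $n^{c_1}$. Choose one whose smallest $G$-circuit with at most $(1-\gamma)\log n$ negations is largest. Applying (iv) to this family gives a single constant $c$ such that every large $n$ is $(n^c,(1-\gamma)\log n,1/8)$-easy for $G$-circuits.

Apply Proposition~\ref{prop:protocol} with $k$ as part of the input, so that $w,D\le4N^2$. Take $\eps=1/8$ and $L=\lceil\kappa\log N\rceil$, where $\kappa$ is a large constant depending on $\gamma$. Then~\eqref{eq:L} holds, $n=\poly(N)$, and
\[
(1-\gamma)\log n\le(1-\gamma)L+\log(c_0w)\le L-3 .
\]
Hence the complement of \textsc{Clique} is in $\NPpoly$.

\emph{(iii) implies (i).} For each $m\ge4$, choose the non-$3$-colorable graph $H$ on $m$ vertices for which the smallest negation-free $G$-circuit for $f_H$ is largest. By (iii), one polynomial in $m$ bounds this size. To prove that a graph $H$ is not $3$-colorable, Merlin sends a negation-free $G$-circuit $\Phi$ within that bound. Arthur draws $X^+$ and $X^-$ independently, and accepts if $\Phi(X^+)=1$ and $\Phi(X^-)=0$. Completeness follows from Proposition~\ref{prop:one}(a). If $H$ is $3$-colorable and $p=\Pr[\Phi(X^+)=1]$, then part (b) gives $\Pr[\Phi(X^-)=1]\ge p$. Arthur then accepts with probability at most $p(1-p)\le1/4$. This leaves room to simulate the ternary randomness with coins. Hence non-$3$-colorability is in $\NPpoly$.
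\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
For every pair $e=\{p<q\}$ of vertices, adjacent or not, take nine variables indexed by the points of the plane $\F_3^2$. An input $v$ thus specifies a set $v_e\subseteq\F_3^2$ for each pair. For $\kappa,\beta\in\F_3$, define the line, possibly with one point removed,
\[
\Lambda_e(\kappa,\beta)=\big\{(\xi,\kappa\xi+\beta):\ \xi\in\F_3,\text{ and }\xi\ne\kappa\text{ if $e$ is an edge of }H\big\}.
\]
Each such set has at least two points, and two distinct points lie in at most one of them. For $z\in\F_3^m$ put $\Delta_e(z)=z_p-z_q$. Define inputs $x^+(z,\eta)$ and $x^-(z',\beta)$ by
\[
x^+(z,\eta)_e=\{(\Delta_e(z),\eta_e)\},\qquad
x^-(z',\beta)_e=\Lambda_e(\Delta_e(z'),\beta_e).
\]
Let $X^+$ and $X^-$ be these inputs for uniformly random parameters. Observe that $x^+(z,\eta)\le x^-(z',\beta)$ if and only if $z'-z$ is a proper coloring of $H$ and $\eta_e=\Delta_e(z')\Delta_e(z)+\beta_e$ for all $e$.

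If $\chi$ is a proper coloring, set $z'=z+\chi$ and solve these equations for $\beta$. This is a bijection between the two parameter spaces, which proves (b).

For (a) we need a monotone consistency test. Suppose we are given sets $R_e\subseteq\F_3$, one for each pair, by their indicator bits. Call $z$ a \emph{solution} if $\Delta_e(z)\in R_e$ for all $e$.

\begin{claim}\label{cl:cons}
There is a monotone circuit $\mathrm{Cons}$, constructible in time $\poly(m)$, that accepts whenever a solution exists. If the pairs with $|R_e|\le1$ form a connected graph on all $m$ vertices, then it accepts only if a solution exists.
\end{claim}
\begin{proof}
Put $R_{qp}=-R_{pq}$ and $R_{pp}=\{0\}$. For $m$ rounds, simultaneously replace each $R_{pq}$ by $\bigcap_{o\in[m]}(R_{po}+R_{oq})$. Accept if all final sets are nonempty. These operations are monotone, they only shrink the sets, and they preserve every solution.

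Suppose that the test accepts and the pairs with $|R_e|\le1$ contain a spanning tree. The sets on the tree are singletons, so some $z$ has $R_e=\{\Delta_e(z)\}$ on the tree. By induction on the rounds, the final set $R_{pq}$ is contained in the sum of the initial sets along the tree path from $p$ to $q$. This sum is $\{z_p-z_q\}$. The final set is nonempty and is contained in the initial one, so $z$ is a solution.
\end{proof}

For an input $v$, define
\[
R_e=\{\xi:(\xi,\eta)\in v_e\text{ for some }\eta\},\qquad
R'_e=\{\kappa:v_e\subseteq\Lambda_e(\kappa,\beta)\text{ for some }\beta\}.
\]
Put $P(v)=\mathrm{Cons}(R)$ and $Q(v)=\neg\mathrm{Cons}(R')$. The conditions $\xi\in R_e$ and $\kappa\notin R'_e$ are monotone functions of nine variables. So $P$ has a polynomial-size monotone circuit, and by De Morgan's laws so does $Q$. Let $K(v)=1$ if the pairs with $|v_e|\ge2$ form a connected graph on all $m$ vertices. This function also has a polynomial-size monotone circuit. Define
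\[
f_H=(\neg K\wedge P)\vee(K\wedge Q).
\]
On each $x^+$ we have $K=0$ and $P=1$. On each $x^-$ we have $K=1$ and $Q=0$. So $f_H$ takes the required values.

Finally, suppose that $v\le v'$, $f_H(v)=1$ and $f_H(v')=0$. Since $K,P,Q$ are monotone, we must have $K(v)=0$, $P(v)=1$, $K(v')=1$ and $Q(v')=0$. The complement of a disconnected graph is connected, so the pairs with $|v_e|\le1$ form a connected graph. Claim~\ref{cl:cons} then gives some $x^+\le v$. Likewise, the pairs with $|v'_e|\ge2$ form a connected graph, and each has $|R'_e|\le1$ for the input $v'$. The claim gives some $x^-\ge v'$. Thus $x^+\le x^-$, and $H$ is $3$-colorable. This proves (a).
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

\noindent\textbf{Removing the hypothesis.} For arbitrary gate families some assumption is unavoidable, by Theorem~\ref{thm:complete}. For ordinary circuits we know of no such obstacle, but we have not been able to prove Theorem~\ref{thm:main} unconditionally. It would also be interesting to replace its non-uniform functions by functions in $\mathsf P$.

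\head{A few consecutive slices.} On a single slice of the cube, negations save only a polynomial amount of size~\cite{Ber82}. On $w$ consecutive slices they save at most a factor $n^{w+O(1)}$~\cite[Lemma 5.1]{Kar26}. We expect that the exponent must grow with $w$.

\begin{conjecture}\label{conj}
There is a constant $a$ such that for every $c$ there is a $w$ with the following property. For infinitely many $n$, some monotone function of $n$ variables is $0$ below and $1$ above a set of $w$ consecutive slices, has a circuit of size $n^a$, and has no monotone circuit of size $n^c$.
\end{conjecture}

The proof of~\cite[Theorem 5.2]{Kar26} assembles any monotone function from such pieces, using $\log(n/w)+O(1)$ negations and a fixed polynomial overhead. So the conclusion of Theorem~\ref{thm:main} implies Conjecture~\ref{conj}. The conjecture therefore holds under Hypothesis~\ref{hyp}, and any unconditional proof of the theorem must establish it.

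\end{document}
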